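\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[Geodesic deviations by random walk comparison]{Sharp deviation bounds for geodesics in exponential last passage percolation by random walk comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agarwal and Basu showed that in exponential last passage percolation the geodesic from $(0,0)$ to $(n,n)$ visits $(\frac n2-tn^{2/3},\frac n2+tn^{2/3})$ with probability $n^{-2/3}\exp(-(\frac83+o(1))t^3)$. They also proved the analogous estimate, with constant $\frac43$, for the endpoint of the point-to-line geodesic. We give a short proof of both results that needs no estimates on the geometry of geodesics. The passage times to an antidiagonal have a log-supermodular density, and the FKG inequality compares them, from above and from below, with a random walk. The factor $n^{-2/3}$ is the probability that this walk peaks at its starting point, and the exponential factor comes from a one-point tail. The proof covers all $1\ll t\ll n^{1/3}$, whereas the original statements require $t\le n^{1/40000}$.
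\end{abstract}

\maketitle

\section{Introduction}
In exponential last passage percolation (LPP), the vertices $u\in\Z^2$ carry independent rate one exponential weights $\omega_u$. The passage time $T_{u,v}$ is the largest total weight, endpoints included, of an up/right path from $u$ to $v$. The almost surely unique maximizing path is called the geodesic. Write $\mathbf n=(n,n)$ and let $\Gamma_n$ be the geodesic from $\mathbf 0$ to $\mathbf n$. Its weight is $4n$ up to fluctuations of order $n^{1/3}$ \cite{Joh00}, and it strays from the diagonal by a distance of order $n^{2/3}$.

We are concerned with the point at which $\Gamma_n$ crosses the line $x+y=n$. This point is displaced by more than $tn^{2/3}$ with probability $\exp(-\Theta(t^3))$ \cite{BGZ21,Aga23,Shen24}, and it takes each typical value with probability $\Theta(n^{-2/3})$ \cite{BB21}. Agarwal and Basu \cite{AB24} obtained an estimate that contains both facts and identifies the constant in the exponent, confirming the midpoint case of a conjecture of Liu \cite{Liu22}. Our purpose is to give a simpler proof of their theorem. Let
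\[
v_{n,t}=(k,n-k),\qquad\text{where } k=\lfloor n/2\rfloor-\lfloor tn^{2/3}\rfloor,
\]
and let $p_n(t)=\P(v_{n,t}\in\Gamma_n)$.

\begin{theorem}\label{t:p2p}
Given $\epsilon>0$, one can find $t_0,\delta>0$ such that, whenever $t_0\le t\le\delta n^{1/3}$,
\[
n^{-2/3}\exp\big(-(\tfrac83+\epsilon)t^3\big)\le p_n(t)\le n^{-2/3}\exp\big(-(\tfrac83-\epsilon)t^3\big).
\]
\end{theorem}

Say that a path lies above $v$ if it meets the antidiagonal through $v$ to the upper left of $v$. Summing over crossing points gives the tail of the midpoint.

\begin{corollary}\label{c:p2p}
Given $\epsilon>0$, one can find $t_0,\delta>0$ such that, whenever $t_0\le t\le\delta n^{1/3}$,
\[
\exp\big(-(\tfrac83+\epsilon)t^3\big)\le\P(\Gamma_n\text{ lies above }v_{n,t})\le\exp\big(-(\tfrac83-\epsilon)t^3\big).
\]
\end{corollary}

The point-to-line results of \cite{AB24} are obtained along the way. Let $\Gamma_n^*$ be the heaviest up/right path from $\mathbf 0$ to the line $x+y=2n$, and let $p_n^*(t)$ be the probability that it ends at $v_{2n,t}$.

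\begin{theorem}\label{t:p2l}
Given $\epsilon>0$, one can find $t_0,\delta>0$ such that, whenever $t_0\le t\le\delta n^{1/3}$,
\[
n^{-2/3}\exp\big(-(\tfrac43+\epsilon)t^3\big)\le p^*_n(t)\le n^{-2/3}\exp\big(-(\tfrac43-\epsilon)t^3\big).
\]
\end{theorem}

\begin{corollary}\label{c:p2l}
Given $\epsilon>0$, one can find $t_0,\delta>0$ such that, whenever $t_0\le t\le\delta n^{1/3}$,
\[
\exp\big(-(\tfrac43+\epsilon)t^3\big)\le\P(\Gamma^*_n\text{ lies above }v_{2n,t})\le\exp\big(-(\tfrac43-\epsilon)t^3\big).
\]
\end{corollary}

In \cite{AB24} these four statements appear for $t>t_0$ and $n>N_0\vee t^{40000}$. That range is contained in ours once $t_0$ is large.

\subsection{Outline of the argument and related results}
Consider the \emph{profile} $X_i=T_{\mathbf 0,(i,N-i)}$, $0\le i\le N$. The endpoint of a point-to-line geodesic is the maximizer of one profile, and the midpoint of $\Gamma_n$ is the maximizer of a sum of two independent profiles. A change of variables (Lemma \ref{l:density}) shows that the density of $X$ is a random walk weight multiplied by an increasing function $F_N$, which is the distribution function of the profile on the preceding antidiagonal. By induction the density is log-supermodular, so the FKG inequality applies.

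Once $X_k$ is given, the event that the maximum sits at $k$ is decreasing. It therefore suffices to compare $X_{k+\cdot}-X_k$ with a two-sided random walk that drifts down in both directions. If the drift has order $\mu$, the walk peaks at the origin with probability of order $\mu^2$, and we shall take $\mu\approx N^{-1/3}$.

For the upper bound we discard the factor $F_N$ on a window of length about $N^{2/3}$ around $k$, which can only lower the profile. We also retain the requirement that $X_k$ exceed the central entry of the profile, which costs $\exp(-(\frac43+o(1))t^3)$. For the lower bound we pay the same price to put $X_k$ slightly above $2N$. We then tilt the two ends of the profile upwards, which turns its law into that of the walk weighted by $F_N$. At this height the weight is typically at least $\frac12$, so it is harmless. Both comparisons hold for every decreasing function, so they can be applied to the two halves of $\Gamma_n$ in turn.

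The proof in \cite{AB24} is geometric. It extracts the factor $n^{-2/3}$ by averaging over translated geodesics, using the rarity of many disjoint geodesics \cite{BHS22}. For the lower bound it plants a branching path made of about $t^{5/2}$ heavy segments and shows that geodesics coalesce with it. This uses the BK inequality, passage time estimates between intervals \cite{BGZ21,BBF22} and transversal fluctuation estimates \cite{BBB23}. None of these steps is needed here. What we quote about LPP is two one-point tail bounds, of the kind also used in \cite{AB24}, and two identities for the model with boundary weights. The comparison with a typical passage time in our upper bound is taken from \cite{AB24}.

Our argument relies on the weights being exponential. Planting is more robust, and it was adapted in \cite{ABGS25} to general weights and displacements of order $n$. For the directed landscape, the analogue of Corollary \ref{c:p2p} was derived in \cite{DDV24} from a large deviation principle. The resulting variational problem at other times is studied in \cite{Spi25}.

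Our tools have well known antecedents. Lemma \ref{l:density} is a form of the Gibbs property of the line ensemble given by the RSK correspondence (see \cite{Joh03}). We prove it directly, using the dual weights of \cite{BCS06}. Monotone comparison for Gibbsian line ensembles goes back to Corwin and Hammond \cite{CH14}. Ganguly and Hegde \cite{GH22} combined it with the FKG inequality, and with domination of the second curve by an unconditioned first curve (see also \cite{GHZ25}), to show that a profile conditioned to be high looks like a tent. Theirs is the closest precedent for our lower bound. The encoding of the edges that cross a line by a single random walk follows Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS20}. The exponential moment bound \eqref{e:mgf} is derived as in \cite{EJS20}.

\subsection*{Organisation of the paper}
Section \ref{s:prelim} states the quoted results and proves four lemmas about the profile and the walk. Section \ref{s:p2l} establishes the two comparisons and deduces Theorem \ref{t:p2l}. Section \ref{s:p2p} applies them to a pair of profiles to obtain Theorem \ref{t:p2p}, and ends with the corollaries.

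\section{Preliminary estimates}\label{s:prelim}
The letters $C,c$ denote positive absolute constants that may change from line to line. Monotonicity of functions on $\R^d$ is meant weakly and coordinatewise, and $e_1,e_2$ are the unit vectors of $\Z^2$. The profile of order $N$ is
\[
X^N=(X^N_i)_{0\le i\le N},\qquad X_i^N=T_{\mathbf 0,(i,N-i)}.
\]
We usually omit the superscript, and we write $X_\circ=X_{\lfloor N/2\rfloor}$ for the central entry.

Throughout, $t$ is large and $tN^{-1/3}$ is small. The symbol $o(1)$ denotes a quantity that tends to $0$ as $t\to\infty$ and $tN^{-1/3}\to0$. The integers $k$ and $L$ always satisfy
\begin{equation}\label{e:kL}
|k-(N/2-tN^{2/3})|\le2,\qquad N^{2/3}\le L\le2N^{2/3}.
\end{equation}
In particular $N/4\le k-L$ and $k+L\le\lfloor N/2\rfloor$. We set
\[
\widehat X_j=X_{k+j}-X_k\quad(-k\le j\le N-k),\qquad D=\max\{0,-\widehat X_{-L},-\widehat X_L\}.
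\]

Here are the results we quote. By \cite[Proposition 1.4]{Joh00}, $X_i$ is distributed as the largest eigenvalue of the Laguerre unitary ensemble with parameters $i+1$ and $N-i+1$. The tail bounds for that eigenvalue take the following form.

\begin{proposition}[{\cite[Theorem 2]{LR10}, \cite[Theorem 1.3(ii)]{BBBK24}}]\label{p:tails}
For $N/4\le i\le3N/4$, put $g_i=(\sqrt{i+1}+\sqrt{N-i+1})^2$ and $\sigma_i=g_i^{2/3}((i+1)(N-i+1))^{-1/6}$.
\begin{enumerate}
\item[(i)] For all $s\ge0$ we have $\P(X_i\le g_i-sN^{1/3})\le Ce^{-cs^3}$.
\item[(ii)] For each $\epsilon>0$ there are $N_0,s_0,\gamma>0$, depending only on $\epsilon$, such that
\[
\P(X_i\ge g_i+s\sigma_i)\ge\exp\big(-(\tfrac43+\epsilon)s^{3/2}\big)\qquad\text{for }N\ge N_0,\ s_0\le s\le\gamma N^{2/3}.
\]
\end{enumerate}
\end{proposition}

For $w,z\in(0,1)$, change the weights on the boundary of $\Z_{\ge0}^2$ as follows. The origin gets weight $0$, and the other weights on the horizontal and vertical axes get rates $w$ and $1-z$ respectively. Let $G^{w,z}(a,b)$ be the resulting passage time from $\mathbf 0$ to $(a,b)$.

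\begin{proposition}[{\cite{BCS06}, \cite{Rai00}; see \cite[Section 2.2 and Proposition 2.1]{EJS20}}]\label{p:boundary}
For integers $a,b\ge0$,
\[
\E\,G^{z,z}(a,b)=\frac az+\frac b{1-z},\qquad
\E\,e^{(w-z)G^{w,z}(a,b)}=\Big(\frac wz\Big)^a\Big(\frac{1-z}{1-w}\Big)^b.
\]
\end{proposition}

A function $\varphi:\R^d\to[0,\infty)$ is \emph{log-supermodular} if $\varphi(x\vee y)\varphi(x\wedge y)\ge\varphi(x)\varphi(y)$ for all $x,y$. Examples are functions of one coordinate, $e^{-|x_i-x_j|/2}$ and $\mathbf 1\{x_i\le x_j\}$. The property is clearly preserved by taking products and by fixing coordinates.

\begin{proposition}[\cite{KR80}]\label{p:fkg}
Let $\varphi$ be a log-supermodular probability density on $\R^d$.
\begin{enumerate}
\item[(i)] Every marginal of $\varphi$ is log-supermodular.
\item[(ii)] (FKG inequality.) If $R\ge0$ is increasing and $R\varphi$ is also a probability density, then $\int\Phi R\varphi\le\int\Phi\varphi$ for every decreasing $\Phi:\R^d\to[0,1]$.
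\end{enumerate}
\end{proposition}

The whole argument rests on the next formula. For $N\ge1$ and $x=(x_0,\dots,x_N)$, define the increasing function
\[
F_N(x)=\P\big(X_i^{N-1}\le x_i\wedge x_{i+1}\text{ for all }0\le i<N\big).
\]

\begin{lemma}\label{l:density}
The profile $X^N$ has the log-supermodular density
\begin{equation}\label{e:density}
f_N(x)=\exp\Big(-\frac{x_0+x_N}2-\frac12\sum_{i=1}^N|x_i-x_{i-1}|\Big)F_N(x).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\Z^2_{\ge0}$ write $|u|$ for the sum of its coordinates, and put
\[
T(u)=T_{\mathbf 0,u}\quad(|u|\le N),\qquad \check\omega_u=T(u+e_1)\wedge T(u+e_2)-T(u)\quad(|u|<N).
\]
Allow the weights to be arbitrary real numbers for the moment. The maps $\omega\mapsto T\mapsto(X^N,\check\omega)$ are compositions of steps that replace one coordinate by plus or minus itself plus a function of the others. Hence they are bijections that preserve Lebesgue measure.

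We first find the image of $\{\omega\ge0\}$. We have $\omega_u\ge0$ for all $u\ne\mathbf 0$ exactly when $T$ increases along every edge, that is, exactly when $\check\omega\ge0$. Iterating $T(u)=T(u+e_1)\wedge T(u+e_2)-\check\omega_u$ gives
\[
\omega_{\mathbf 0}=T(\mathbf 0)=\min_{0\le i<N}\big(X^N_i\wedge X^N_{i+1}-\check X_i\big),
\]
where $\check X$ is the profile of order $N-1$ in the weights $\check\omega$. So the image is the set on which $\check\omega\ge0$ and $\check X_i\le X^N_i\wedge X^N_{i+1}$ for all $i<N$.

Next we rewrite the density $\exp(-\sum\omega_u)$. Let $a_l=\sum_{i=0}^lX_i^l$ and $b_l=\sum_{i=1}^lX^l_{i-1}\wedge X^l_i$. Since $x\vee y=x+y-x\wedge y$, for $0\le l<N$ we have
\[
\sum_{|u|=l+1}\omega_u=a_{l+1}-(2a_l-b_l),\qquad\sum_{|u|=l}\check\omega_u=b_{l+1}-a_l.
\]
The difference of these sums is $(a_{l+1}-b_{l+1})-(a_l-b_l)$, and $\omega_{\mathbf 0}=a_0-b_0$. Therefore
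\[
\sum_{|u|\le N}\omega_u-\sum_{|u|<N}\check\omega_u=a_N-b_N=\frac{X^N_0+X^N_N}2+\frac12\sum_{i=1}^N|X^N_i-X^N_{i-1}|.
\]
Integrating out $\check\omega$ gives \eqref{e:density}.

By \eqref{e:density}, $f_N(x)$ is a marginal of the product of the exponential factor and
\[
f_{N-1}(y)\prod_{i<N}\mathbf 1\{y_i\le x_i\}\mathbf 1\{y_i\le x_{i+1}\}.
\]
Log-supermodularity follows by induction from Proposition \ref{p:fkg}(i), starting with the one-dimensional density $f_0$.
\end{proof}

The weight $F_N$ is bounded below on vectors that lie above a shallow tent.

\begin{lemma}\label{l:barrier}
There is a constant $C_0$ such that, for all large $N$, we have $F_N(x)\ge\frac12$ whenever
\[
x_i\ge2N+C_0N^{1/3}-16N^{-1/3}|i-N/2|\qquad\text{for all }0\le i\le N.
\]
\end{lemma}

\begin{proof}
Let $u_i=(N-1-i,i+1)$ for $0\le i<N$. Concatenating paths gives
\[
G^{z,z}(N,N)\ge\max_i\big(G^{z,z}(u_i)+T_{u_i+e_1,(N,N)}\big).
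\]
The vector $(T_{u_i+e_1,(N,N)})_i$ has the law of $X^{N-1}$ and is independent of $(G^{z,z}(u_i))_i$. Averaging first over the latter vector, we get from Jensen's inequality and Proposition \ref{p:boundary} that
\[
\E\max_i\Big(X_i^{N-1}-\frac{i+1}z-\frac{N-1-i}{1-z}\Big)\le0.
\]
For $z=\frac12\pm2N^{-1/3}$ the two fractions add up to $2N\mp16N^{-1/3}(i-N/2)+O(N^{1/3})$, uniformly in $i$. Thus
\[
Z_\pm=\max_i\big(X_i^{N-1}-2N\pm16N^{-1/3}(i-N/2)\big)
\]
has mean at most $CN^{1/3}$. Its negative part also has mean at most $CN^{1/3}$, by Proposition \ref{p:tails}(i) applied to the central entry. Hence $\E|Z_\pm|\le CN^{1/3}$, and Markov's inequality gives $\P(Z_+\vee Z_-\le CN^{1/3})\ge\frac12$. On this event $X_i^{N-1}\le x_i\wedge x_{i+1}$ for all $i$, provided $C_0$ is large enough.
\end{proof}

We now put the one-point estimates in the form in which they will be used.

\begin{lemma}\label{l:onepoint}
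Under \eqref{e:kL} the following hold.
\begin{enumerate}
\item[(i)] If $\lambda=(1+o(1))tN^{-1/3}$, then $\max_{i\le k}\E\,e^{\lambda(X_i-X_\circ)}\le\exp(-(\frac43+o(1))t^3)$.
\item[(ii)] For each $q\ge1$ there is $C_q$ such that $(\E D^q)^{1/q}\le C_qt^2N^{1/3}$.
\item[(iii)] For each fixed $K$, we have $\P(X_k\ge2N+KtN^{1/3})\ge\exp(-(\frac43+o(1))t^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=N/2-i\ge0$ and $0<\lambda\le\frac14$. The variable $X_i$ is stochastically dominated by $G^{w,z}(i+1,N-i+1)$. Proposition \ref{p:boundary} with $w=\frac12$ and $z=\frac12-\lambda$ therefore gives
\begin{equation}\label{e:mgf}
\begin{split}
\log\E\,e^{\lambda(X_i-2N)}&\le\Big(\frac N2+1\Big)\log\frac{1+2\lambda}{1-2\lambda}+r\log(1-4\lambda^2)-2N\lambda\\
&\le\tfrac83N\lambda^3-4r\lambda^2+C(1+N\lambda^5).
\end{split}
\end{equation}
Note also that $g_i=N+2+\sqrt{(N+2)^2-4r^2}\ge2N-4r^2/N$.

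(i) Here $r\ge tN^{2/3}-2$, so \eqref{e:mgf} is at most $(\frac83-4+o(1))t^3$. By Proposition \ref{p:tails}(i), the variable $V=N^{-1/3}(2N-X_\circ)^+$ satisfies $\E e^{cV^3}\le C$. Since $2tV\le cV^3+Ct^{3/2}$, this gives $\E e^{\lambda(2N-X_\circ)}\le Ce^{Ct^{3/2}}$. Both $X_i$ and $X_\circ$ are increasing functions of the independent weights. So, by Harris' inequality, $\E e^{\lambda(X_i-X_\circ)}\le\E e^{\lambda(X_i-2N)}\,\E e^{\lambda(2N-X_\circ)}$, and (i) follows.

(ii) We have $D\le(X_k-2N)^++(2N-X_{k-L})^++(2N-X_{k+L})^+$. For the first term use \eqref{e:mgf} with $\lambda=N^{-1/3}$. For the other two use Proposition \ref{p:tails}(i) and $g_{k\pm L}\ge2N-16t^2N^{1/3}$.

(iii) We have $g_k=2N-(2+o(1))t^2N^{1/3}$ and $\sigma_k=(2+o(1))N^{1/3}$. Apply Proposition \ref{p:tails}(ii) with $s=(2N+KtN^{1/3}-g_k)/\sigma_k=(1+o(1))t^2$.
\end{proof}

It remains to introduce the walk. For $0<\mu\le\frac14$, a \emph{$\mu$-walk} is a process $(Y_j)_{j\in\Z}$ such that $(Y_j)_{j\ge0}$ and $(Y_{-j})_{j\ge0}$ are independent random walks started at $0$, with step density
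\[
(\tfrac14-\mu^2)\,e^{-|x|/2-\mu x}.
\]
A step is the difference of independent exponentials of rates $\frac12+\mu$ and $\frac12-\mu$. Its mean lies in $[-11\mu,-8\mu]$ and its variance is less than $18$. If $Y$ and $Y'$ are independent $\mu$-walks, then
\begin{equation}\label{e:W}
W_l=Y_{\lceil l/2\rceil}+Y'_{\lfloor l/2\rfloor}
\end{equation}
is again a $\mu$-walk, since it takes its steps alternately from $Y$ and $Y'$. We write $Y\le0$ if $Y_j\le0$ for all $j\in\Z$. Let $\cH$ be the set of paths $y$ with $y_j\ge-400/\mu-16\mu|j|$ for all $j$.

\begin{lemma}\label{l:walk}
With $Y,Y',W$ as above:
\begin{enumerate}
\item[(i)] $\P(Y\le0)\le16\mu^2$;
\item[(ii)] $\P(Y_j\le20/\mu-4\mu|j|\text{ for all }j)\ge\frac12$;
\item[(iii)] $\P(W\le0\text{ and }W,Y,Y'\in\cH)\ge\mu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each probability is the square of the corresponding probability for nonnegative indices, so we consider only those.

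(i) Let $\tau$ be the first time that $Y$ is positive. Given $\tau<\infty$, the overshoot $Y_\tau$ is exponential of rate $\frac12+\mu$. Optional stopping for the martingale $e^{2\mu Y_j}$, which tends to $0$, gives $1=\P(\tau<\infty)\frac{1+2\mu}{1-2\mu}$. Hence
\begin{equation}\label{e:survive}
\P(\tau=\infty)=\frac{4\mu}{1+2\mu}\in[2\mu,4\mu].
\end{equation}

(ii) We use the H\'ajek--R\'enyi form of Kolmogorov's maximal inequality \cite{HR55}. It bounds the probability that $|Y_j-\E Y_j|\ge20/\mu+4\mu j$ for some $j$ by $18\sum_{j\ge1}(20/\mu+4\mu j)^{-2}\le\frac{18}{80}$. So with probability at least $\frac34$,
\begin{equation}\label{e:tame}
-20/\mu-16\mu j\le Y_j\le20/\mu-4\mu j\qquad\text{for all }j\ge0.
\end{equation}

(iii) We split $W$ at the time $\theta$ of its maximum, a classical device (see \cite{Ber93}). Up to a null set, $\{\theta=s\}$ is the intersection of an event determined by the first $s$ steps with the event that $W_{s+l}\le W_s$ for all $l\ge0$. Hence $\widetilde W=(W_{\theta+l}-W_\theta)_{l\ge0}$ has the law of $W$ conditioned to stay nonpositive.

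With probability at least $\frac12$, both $Y$ and $Y'$ satisfy \eqref{e:tame}. In that case $0\le W_\theta\le40/\mu-4\mu\theta$, so $\theta\le10/\mu^2$. For $s\le\theta$ and $j\ge0$ it follows that
\[
Y_{s+j}-Y_s\ge-40/\mu-16\mu(s+j)\ge-200/\mu-16\mu j,
\]
and likewise for $Y'$. Thus the walk formed by the odd steps of $\widetilde W$ and the walk formed by its even steps both stay above $-200/\mu-16\mu j$. Consequently $\widetilde W$ itself stays above $-400/\mu-16\mu l$. This shows that, given that $W$ stays nonpositive, the paths $W,Y,Y'$ all obey the bound defining $\cH$ with probability at least $\frac12$. Now use \eqref{e:survive}.
\end{proof}

\section{Point-to-line geodesics}\label{s:p2l}
With $N=2n$ and $k=n-\lfloor tN^{2/3}\rfloor$ we have $p_n^*(t)=\P(\widehat X\le0)$. So Theorem \ref{t:p2l} is the assertion that
\begin{equation}\label{e:goal}
\P(\widehat X\le0)=N^{-2/3}\exp\big(-(\tfrac43+o(1))t^3\big).
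\end{equation}
The two propositions below hold for any $N,k,L$ as in \eqref{e:kL}, and they will be used again in Section \ref{s:p2p}.

\subsection{Upper bound}
Let $\cF$ be the $\sigma$-field generated by $X_k$ and by the $X_i$ with $|i-k|\ge L$. Conditional laws are those given by the density \eqref{e:density}. The variables $X_\circ$, $D$ and
\[
M=3L^{-1/2}+D/L
\]
are $\cF$-measurable.

\begin{proposition}\label{p:upper}
Almost surely the following holds. For every $\mu\in[M,\frac14]$ and every decreasing $[0,1]$-valued function $\Phi$ of the coordinates $-L\le j\le L$,
\[
\E[\Phi(\widehat X)\mid\cF]\le2\,\E\big[\Phi(Y);\ Y_j\le0\text{ for all }|j|\ge L\big],
\]
where $Y$ is a $\mu$-walk.
\end{proposition}

\begin{proof}
Fix the conditioning, so that $D$ and $d_\pm=\widehat X_{\pm L}\ge-D$ are constants. Let $\cA$ be the event that $Y_j\le-D$ for all $|j|\ge L$. Since $\mu\ge M$, we have $20/\mu-4\mu L\le7\sqrt L-12\sqrt L-4D\le-D$. Thus $\P(\cA)\ge\frac12$ by Lemma \ref{l:walk}(ii), and it is enough to prove that
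\begin{equation}\label{e:dom}
\E[\Phi(\widehat X)\mid\cF]\le\E[\Phi(Y)\mid\cA].
\end{equation}

We compare the two laws of the coordinates $(y_j)_{0<|j|<L}$. Put $y_0=0$ and
\[
\pi(y)=\prod_{j=2-L}^{L-1}e^{-|y_j-y_{j-1}|/2}.
\]
By Lemma \ref{l:density}, the density for $\widehat X$ given $\cF$ is proportional to
\[
\pi(y)\,e^{-|d_+-y_{L-1}|/2}\,e^{-|d_--y_{1-L}|/2}\,F(y),
\]
where $F$ is increasing. For $Y$ given $\cA$ the drift terms telescope, and the density is proportional to
\[
\pi(y)\,\kappa(y_{L-1})\,\kappa(y_{1-L}),\qquad
\kappa(a)=\int_{-\infty}^{-D}e^{-|u-a|/2-\mu u}\,\P\Big(u+\sup_{j\ge0}Y_j\le-D\Big)\,du.
\]
This second density is positive and log-supermodular. For $u\le d_\pm$ the function $a\mapsto|d_\pm-a|-|u-a|$ is decreasing, and hence so is $\kappa(a)e^{|d_\pm-a|/2}$. The ratio of the first density to the second is therefore increasing.

Apply Proposition \ref{p:fkg}(ii) to $\Phi$ with its two end coordinates frozen at $d_\pm$. Since $Y_{\pm L}\le d_\pm$ on $\cA$ and $\Phi$ is decreasing, this gives \eqref{e:dom}.
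\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:p2l}]
By Markov's inequality and Lemma \ref{l:onepoint}(i),
\begin{equation}\label{e:rare1}
\max_{i\le k}\P(X_i\ge X_\circ)\le\exp\big(-(\tfrac43+o(1))t^3\big).
\end{equation}
Take $L=\lceil N^{2/3}\rceil$. Proposition \ref{p:upper} with $\mu=M$ and Lemma \ref{l:walk}(i) give
\[
\P(\widehat X_j\le0\text{ for all }|j|\le L\mid\cF)\le32M^2.
\]
This bound holds trivially when $M>\frac14$. The event $\{\widehat X\le0\}$ also implies the $\cF$-measurable event $\{X_k\ge X_\circ\}$. So for any fixed $q>1$, H\"older's inequality and Lemma \ref{l:onepoint}(ii) yield
\[
\P(\widehat X\le0)\le32\,\E[M^2;\,X_k\ge X_\circ]\le C_q\,t^4N^{-2/3}\,\P(X_k\ge X_\circ)^{1-1/q}.
\]
As $q$ is arbitrary, the upper bound in \eqref{e:goal} follows from \eqref{e:rare1}.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{p:lower}
There is an absolute constant $K$ with the following property. Let $Y$ be a $\mu$-walk with $\frac12N^{-1/3}\le\mu\le N^{-1/3}$. For every decreasing $[0,1]$-valued function $\Phi$ of the coordinates $-k\le j\le N-k$,
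\[
\E\,\Phi(\widehat X)\ge\tfrac12\,\P(X_k\ge2N+KtN^{1/3})\;\E[\Phi(Y);\,Y\in\cH].
\]
\end{proposition}

\begin{proof}
For $y=(y_j)_{-k\le j\le N-k}$ with $y_0=0$, let $h+y$ denote the vector $(h+y_{i-k})_{0\le i\le N}$. Given $X_k=h$, the nonzero coordinates of $\widehat X$ have a log-supermodular density proportional to $f_N(h+y)$. Multiply it by the increasing function $\exp((\frac12-\mu)(y_{-k}+y_{N-k}))$. By \eqref{e:density} the product is proportional to
\[
\exp\Big(-\mu(y_{-k}+y_{N-k})-\frac12\sum_{j=1-k}^{N-k}|y_j-y_{j-1}|\Big)F_N(h+y).
\]
Up to a constant, this is the density of the $\mu$-walk times $F_N(h+y)$. Proposition \ref{p:fkg}(ii) and $F_N\le1$ now give
\[
\E[\Phi(\widehat X)\mid X_k=h]\ge\frac{\E[\Phi(Y)F_N(h+Y)]}{\E[F_N(h+Y)]}\ge\E[\Phi(Y)F_N(h+Y)].
\]
Suppose that $h\ge2N+KtN^{1/3}$ and $Y\in\cH$. Since $|i-k|\le|i-N/2|+2tN^{2/3}$, for every $i$ we have
\[
h+Y_{i-k}\ge2N+(Kt-32t-800)N^{1/3}-16N^{-1/3}|i-N/2|.
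\]
With $K=C_0+832$, Lemma \ref{l:barrier} shows that $F_N(h+Y)\ge\frac12$. Integrating over $h$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:p2l}]
Take $\mu=N^{-1/3}$ and $\Phi(y)=\mathbf 1\{y\le0\}$ in Proposition \ref{p:lower}. Since $Y$ has the same law as $W$, Lemma \ref{l:walk}(iii) gives
\[
\P(\widehat X\le0)\ge\tfrac12N^{-2/3}\,\P(X_k\ge2N+KtN^{1/3}).
\]
The lower bound in \eqref{e:goal} follows from Lemma \ref{l:onepoint}(iii).
\end{proof}

\section{Point-to-point geodesics}\label{s:p2p}
Let $X=X^n$, and let $X'_j=T_{(j+1,n-j),\mathbf n}$ for $0\le j<n$. Then $X'$ is independent of $X$, and by reflection it has the law of $X^{n-1}$. Primes will indicate objects defined from $X'$.

A path from $\mathbf 0$ to $\mathbf n$ uses exactly one of the $2n$ edges of the square $[0,n]^2$ that join the lines $x+y=n$ and $x+y=n+1$. Number these edges $0,\dots,2n-1$, starting from the upper left. The heaviest path through edge $m$ has weight
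\[
S_m=X_{\lceil m/2\rceil}+X'_{\lfloor m/2\rfloor}.
\]
The edges leaving $v_{n,t}=(k,n-k)$ have numbers $2k-1$ and $2k$, so
\begin{equation}\label{e:edges}
p_n(t)=\P(S_{2k-1}=\max S)+\P(S_{2k}=\max S).
\end{equation}
Let $L=\lceil n^{2/3}\rceil$. Condition \eqref{e:kL} holds for $N=n$ with the index $k$, and for $N=n-1$ with either of the indices $k-1$ and $k$. Centring both profiles at $k$, we have
\begin{equation}\label{e:S}
S_{2k+l}-S_{2k}=\widehat X_{\lceil l/2\rceil}+\widehat X'_{\lfloor l/2\rfloor},
\end{equation}
which has the form \eqref{e:W}.

\subsection{Upper bound}
Note that $S_{n-1}=X_\circ+X'_\circ$. Apply Lemma \ref{l:onepoint}(i) to both profiles with $\lambda=tn^{-1/3}$. By independence,
\begin{equation}\label{e:rare2}
\max_{m\le2k}\P(S_m\ge S_{n-1})\le\max_{m\le2k}\E\,e^{\lambda(S_m-S_{n-1})}\le\exp\big(-(\tfrac83+o(1))t^3\big).
\end{equation}
Now condition on $\cF$ and $\cF'$, and let $\mu=M\vee M'$. The event that \eqref{e:S} is nonpositive for all $|l|\le2L$ is decreasing in each profile, and it involves only the coordinates $|j|\le L$. Suppose that $\mu\le\frac14$, and apply Proposition \ref{p:upper} first to $X$ and then to $X'$. This bounds the conditional probability of the event by
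\[
4\,\P\big(W_l\le0\text{ for }|l|\le2L,\ \text{and }Y_j,Y'_j\le0\text{ for }|j|\ge L\big)\le4\,\P(W\le0)\le64\mu^2.
\]
The bound $64\mu^2$ is trivial if $\mu>\frac14$. The event $\{S_{2k}\ge S_{n-1}\}$ is determined by $\cF$ and $\cF'$. So for fixed $q>1$, H\"older's inequality and Lemma \ref{l:onepoint}(ii) give
\[
\P(S_{2k}=\max S)\le64\,\E\big[(M\vee M')^2;\,S_{2k}\ge S_{n-1}\big]\le C_q\,t^4n^{-2/3}\,\P(S_{2k}\ge S_{n-1})^{1-1/q}.
\]
For the edge $2k-1$, centre $X'$ at $k-1$ instead. Then $S_{2k-1+l}-S_{2k-1}=\widehat X'_{\lceil l/2\rceil}+\widehat X_{\lfloor l/2\rfloor}$, which is \eqref{e:S} with the profiles exchanged. The last display therefore also holds with $2k-1$ in place of $2k$. Since $q$ is arbitrary, \eqref{e:edges} and \eqref{e:rare2} give the upper bound in Theorem \ref{t:p2p}.

\subsection{Lower bound}
By \eqref{e:S}, the event $\{S_{2k}=\max S\}$ is decreasing in $\widehat X$ and in $\widehat X'$. Apply Proposition \ref{p:lower} with $\mu=n^{-1/3}$ to each profile in turn, and use Lemma \ref{l:onepoint}(iii) for each. We obtain
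\[
p_n(t)\ge\P(S_{2k}=\max S)\ge\exp\big(-(\tfrac83+o(1))t^3\big)\,\P(W\le0\text{ and }Y,Y'\in\cH).
\]
The last probability is at least $n^{-2/3}$ by Lemma \ref{l:walk}(iii). Theorem \ref{t:p2p} is proved.\qed

\begin{proof}[Proof of Corollaries \ref{c:p2p} and \ref{c:p2l}]
Let $(N,a)=(n,\frac83)$ for $\Gamma_n$ and $(N,a)=(2n,\frac43)$ for $\Gamma_n^*$. Let $P_i$ be the probability that the geodesic contains $(i,N-i)$, and put $t_i=(\lfloor N/2\rfloor-i)N^{-2/3}$. We must estimate the sum of $P_i$ over the indices with $t_i>t$.

Fix $\epsilon\in(0,\frac13)$. By the two theorems, there are $t_0,\delta$ such that
\[
e^{-(a+\epsilon)t_i^3}\le N^{2/3}P_i\le e^{-(a-\epsilon)t_i^3}\qquad\text{if }t_0\le t_i\le\delta N^{1/3}.
\]
If $\delta$ is small and $N$ is large, we also have $P_i\le2e^{-\delta^3N}$ whenever $t_i>\delta N^{1/3}$. This follows from \eqref{e:rare1} or \eqref{e:rare2}, with $\delta N^{1/3}$ in place of $t$.

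Now let $t\le\frac\delta2N^{1/3}$ be large. Each unit interval in $[0,\delta N^{1/3}]$ contains between $\frac12N^{2/3}$ and $2N^{2/3}$ of the points $t_i$. Therefore
\[
\tfrac12e^{-(a+\epsilon)(t+1)^3}\le\sum_{i:\,t_i>t}P_i\le2\sum_{j\ge0}e^{-(a-\epsilon)(t+j)^3}+2Ne^{-\delta^3N}.
\]
For large $N$ the last term is at most $e^{-\delta^3N/2}\le e^{-4t^3}$. Both corollaries follow, with $2\epsilon$ and $\delta/2$ in place of $\epsilon$ and $\delta$, and with a larger $t_0$.
\end{proof}

\end{document}
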